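\documentclass[11pt]{article}

\usepackage{latexsym,amsfonts,amsmath,amssymb}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}[lemma]{Remark}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{theo}[lemma]{Theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The dislocation measure of Ruelle's cascades\\ read from the first stick}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basdevant \cite{Bas} proved that Ruelle's probability cascades, viewed as a time-inhomogeneous fragmentation, have no erosion and have dislocation measure $\frac1t PD(t,-t)$ at time $t$. We give a short proof, which consists in letting one parameter of one beta density tend to zero. It uses no sampling formula and no size-biased reordering, and it also covers $t=0$. In a final, independent section, we recover the other descriptions of this measure from a classical Poisson identity.
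\end{abstract}

\bigskip
\noindent{\bf A.M.S. Classification. } 60 J 25, 60 G 09.

\section{Introduction}

The probability cascades of Ruelle \cite{Rue} are nested random partitions of a unit mass, indexed by a parameter $t\in[0,1[$. Read backwards, on a logarithmic scale, they form the coalescent of Bolthausen and Sznitman \cite{BS}. Read forwards, they form a fragmentation whose transition from time $t$ to time $u$ is governed by the Poisson-Dirichlet law $PD(u,-t)$; see Pitman \cite{Pit} and Bertoin and Pitman \cite{BP}. Basdevant \cite[Theorem 4.4]{Bas} found its infinitesimal description: the erosion vanishes, and blocks dislocate at time $t$ according to an infinite measure $\frac1tPD(t,-t)$. She also reports related independent results of Marchal \cite{Mar}. This measure was later used by Bertoin \cite{Ber08} to build reversible fragmentation-coalescence processes. Other infinite measures of Poisson-Dirichlet type appear in the work of Miermont \cite{Mie} and of Haas, Pitman and Winkel \cite{HPW}.

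The proof in \cite{Bas} compares two explicit formulas. The jump rates are obtained by differentiating the Ewens-Pitman sampling formula, and the erosion is computed from them. The partition function attached to the candidate measure is then evaluated, by a second use of the sampling formula. Finally, a theorem of Pitman on symmetric partition functions shows that this function comes from the paint-box based on $PD(t,-t)$, and the two formulas are seen to agree.

Our aim is to show that none of these steps is needed. In the stick-breaking definition of $PD(u,-t)$, the first stick has law $\beta(1-u,u-t)$, and the others form a rescaled $PD(u,u-t)$ sequence. As $u\downarrow t$, the density of the first stick, divided by $u-t$, tends to $x^{-t}(1-x)^{-1}$, and the law of the others tends to $PD(t,0)$. These two limits are the two factors in the definition of $\frac1tPD(t,-t)$. The pole at $x=1$ is harmless, because a first stick of length $x$ lets $n$ given points separate with probability at most $n(1-x)$. The theorem thus follows by dominated convergence, and the absence of erosion comes with it.

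The argument grew out of a remark in \cite{Bas}, that the definition of $PD(t,-t)$ resembles an unnormalized stick-breaking with an excluded parameter. Differentiating transition laws to find a dislocation measure is of course a standard idea. Looking at the colours of a paint-box rather than at its blocks is also the starting point of Lawless and Arbel \cite{LA}. They sum the resulting series to obtain the sampling formula, whereas we only need its continuity.

Section \ref{prel} collects the definitions, and Section \ref{main} contains the proof. Section \ref{compl} is not used in that proof. It recovers the density and the partition function of $PD(t,-t)$, and it checks that the transition laws which define the process are those of Ruelle's original construction.

\section{Preliminaries}\label{prel}

\subsection{Poisson-Dirichlet measures}

Let $\cS$ be the set of non-increasing sequences of non-negative numbers with sum $1$, and let $\overline{\cS}$ be the set of those with sum at most $1$. We write $\one=(1,0,\ldots)$ and $[a]_m=a(a+1)\cdots(a+m-1)$. For $x\in[0,1]$ and $s\in\cS$, we denote by $x\star s$ the decreasing rearrangement of
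$$\big(x,\ (1-x)s_1,\ (1-x)s_2,\ \ldots\big).$$

\begin{defi}\label{PD}{\rm\cite{PY}}
For $0\le\alpha<1$ and $\theta>-\alpha$, take independent variables $Y_i$, $i\ge1$, with beta laws $\beta(1-\alpha,\theta+i\alpha)$, and put
$$W_i=Y_i\prod_{j<i}(1-Y_j).$$
The $W_i$ have sum $1$ almost surely, and $PD(\alpha,\theta)$ is the law of their decreasing rearrangement. We also allow $\alpha=\theta=0$, with $\beta(1,0)=\delta_1$, so that $PD(0,0)=\delta_\one$.
\end{defi}

Setting $Y_1$ apart from the other variables, we read from this definition that
\begin{equation}\label{first}
PD(\alpha,\theta)\ \mbox{ is the image of }\ \beta(1-\alpha,\theta+\alpha)\otimes PD(\alpha,\theta+\alpha)\ \mbox{ by }\ \star.
\end{equation}

\begin{defi}\label{PDinf}{\rm\cite{Bas}}
For $0<\alpha<1$, the infinite measure $PD(\alpha,-\alpha)$ is the image by $\star$ of
$$\alpha x^{-\alpha}(1-x)^{-1}dx\otimes PD(\alpha,0)(ds),\qquad 0<x<1,\ s\in\cS.$$
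\end{defi}

In \cite{Bas}, the sequence $s$ is first put in size-biased order, which makes no difference after ranking.

\subsection{Ruelle's fragmentation}

Let $\cP_n$ and $\cP_\infty$ be the sets of partitions of $[n]=\{1,\ldots,n\}$ and of $\NN=\{1,2,\ldots\}$. The partition with one block is also written $\one$, and $\cP_n^*=\cP_n\setminus\{\one\}$. For a measure $\mu$ on $\cP_\infty$ and $\pi\in\cP_n$, we write $\mu(\pi)$ for the mass of the set of partitions whose restriction to $[n]$ is $\pi$.

Given $s\in\overline{\cS}$, paint the integers independently, using colour $i$ with probability $s_i$. The colour classes, together with the unpainted integers taken as singletons, form a partition of $\NN$. Its law $\rho_s$, the paint-box, does not depend on the order in which the $s_i$ are listed. We put $\rho_\nu=\int\rho_s\,\nu(ds)$ and $p_{\alpha,\theta}=\rho_{PD(\alpha,\theta)}$. If $[n]$ is split by the paint-box based on $x\star s$, then one of its elements has missed the colour of weight $x$. Hence
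\begin{equation}\label{bound}
\sum_{\pi\in\cP_n^*}\rho_{x\star s}(\pi)\le n(1-x).
\end{equation}

As in \cite{Bas}, \emph{Ruelle's fragmentation} is the Markov process $(\Pi(t),t\in[0,1[)$ on $\cP_\infty$, started from $\one$, in which each block of $\Pi(t)$ is split, between times $t$ and $u>t$, by an independent partition with law $p_{u,-t}$. Its restrictions $\Pi_{|n}$ to $[n]$ are taken right-continuous.

\subsection{Jump rates, erosion and dislocation}

Let $\tau_n$ be the first jump time of $\Pi_{|n}$. The jump rate towards $\pi\in\cP_n^*$ at time $t$ is
$$q_{\pi,t}=\lim_{u\downarrow t}\frac1{u-t}\,\PP\big(\tau_n\le u,\ \Pi_{|n}(\tau_n)=\pi\ \big|\ \tau_n\ge t\big).$$
Let $\varepsilon$ be the measure which gives mass $1$ to each partition $\{\{i\},\NN\setminus\{i\}\}$. A dislocation measure is a measure $\nu$ on $\overline{\cS}$ with $\nu(\{\one\})=0$ and $\int(1-s_1)\nu(ds)<\infty$. Following \cite{Ber01,Bas}, the instantaneous erosion coefficient $c_t\ge0$ and the instantaneous dislocation measure $\nu_t$ are defined by
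\begin{equation}\label{def}
q_{\pi,t}=\rho_{\nu_t}(\pi)+c_t\,\varepsilon(\pi)\qquad\mbox{for all } n\ge2 \mbox{ and }\pi\in\cP_n^*.
\end{equation}
There is at most one such pair. Indeed, (\ref{def}) determines the measure $\rho_{\nu_t}+c_t\varepsilon$ on $\cP_\infty\setminus\{\one\}$. By the law of large numbers, $\nu_t$ is its image by the ranked block frequencies, restricted to $\overline{\cS}\setminus\{\one\}$, and $c_t$ is the mass of $\{\{1\},\NN\setminus\{1\}\}$. So it will be enough to exhibit a solution of (\ref{def}).

As usual for a Markov chain, jump rates are derivatives of transition probabilities:
\begin{equation}\label{rate}
q_{\pi,t}=\lim_{u\downarrow t}\frac{p_{u,-t}(\pi)}{u-t},\qquad\mbox{provided this limit exists.}
\end{equation}
This is used without comment in \cite{Bas}; here is the routine check. By (\ref{first}) and (\ref{bound}), applied to each block, the conditional probability given the past that $\Pi_{|n}$ moves during $]a,b]$ is at most $n(b-a)/(1-a)$. In particular, the event $\{\tau_n\ge t\}$ agrees almost surely with $\{\Pi_{|n}(t)=\one\}$, which has positive probability. Given this event, the chance of moving in two of $m$ equal subintervals of $]t,u]$ is at most $n^2(u-t)^2/(1-u)^2$. By Fatou's lemma, the same bound holds for the chance of two jumps in $]t,u]$. When there is at most one jump, the events $\{\tau_n\le u,\ \Pi_{|n}(\tau_n)=\pi\}$ and $\{\Pi_{|n}(u)=\pi\}$ coincide, whence (\ref{rate}).

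\section{Erosion coefficient and dislocation measure}\label{main}

Fix $\pi\in\cP_n^*$. For $0\le\alpha<1$, $\theta\ge0$ and $0<x<1$, set
$$\varphi_{\alpha,\theta}(x)=\int_{\cS}\rho_{x\star s}(\pi)\,PD(\alpha,\theta)(ds).$$

\begin{lemma}\label{cont}
For each $x$, the map $(\alpha,\theta)\mapsto\varphi_{\alpha,\theta}(x)$ is continuous on $[0,1[\,\times[0,\infty[$.
\end{lemma}

\noindent Proof. Paint $[n]$ with the weights $x,(1-x)W_1,(1-x)W_2,\ldots$ The probability of a given colouring $z\in\NN^n$ is the expectation of a polynomial in finitely many of the independent variables $Y_i$. It is continuous in $(\alpha,\theta)$, because so are the moments $\EE(Y_i^m)=[1-\alpha]_m/[1+\theta+(i-1)\alpha]_m$. These probabilities add up to $1$. By Scheff\'e's lemma, the probability of any set of colourings is therefore continuous, and $\varphi_{\alpha,\theta}(x)$ is such a probability. $\Box$

\begin{theo}\label{theo}
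For every $t\in[0,1[$, the jump rates of Ruelle's fragmentation exist, its erosion coefficient is $c_t=0$, and its dislocation measure $\nu_t$ is the image by $\star$ of $x^{-t}(1-x)^{-1}dx\otimes PD(t,0)(ds)$. In other words, for $0<t<1$,
$$\nu_t=\frac1t\,PD(t,-t).$$
\end{theo}

\noindent Proof. Call $\nu$ the image measure in the statement. It is a dislocation measure: for $0<x<1$, the largest term of $x\star s$ lies in $[x,1[$, so $\nu(\{\one\})=0$ and $\int(1-s_1)\nu(ds)\le\int_0^1x^{-t}dx<\infty$.

Let $t<u\le(1+t)/2$. We apply (\ref{first}) with $(\alpha,\theta)=(u,-t)$ and write out the density of $\beta(1-u,u-t)$. Since $(u-t)\Gamma(u-t)=\Gamma(1+u-t)$, this gives
$$\frac{p_{u,-t}(\pi)}{u-t}=\frac{\Gamma(1-t)}{\Gamma(1-u)\,\Gamma(1+u-t)}\int_0^1x^{-u}(1-x)^{u-t-1}\varphi_{u,u-t}(x)\,dx.$$
Let $u\downarrow t$. The factor in front tends to $1$. The integrand converges pointwise by Lemma \ref{cont}, and it is at most $nx^{-(1+t)/2}$ by (\ref{bound}). Dominated convergence and (\ref{rate}) yield
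$$q_{\pi,t}=\int_0^1x^{-t}(1-x)^{-1}\varphi_{t,0}(x)\,dx=\rho_\nu(\pi).$$
This is (\ref{def}) with $c_t=0$ and $\nu_t=\nu$. $\Box$

\begin{rem}\rm
At $t=0$, dislocations are binary: a block splits in proportions $x$ and $1-x$ at rate $dx/(1-x)$.
\end{rem}

\begin{rem}\rm
The same domination shows that $q_{\pi,t}$ is continuous in $t$. The continuous function $t\mapsto\PP(\tau_n\le t,\ \Pi_{|n}(\tau_n)=\pi)$ thus has the continuous right derivative $\PP(\tau_n\ge t)\,q_{\pi,t}$, so it is of class $C^1$. As $\sum_{\pi\in\cP_n^*} q_{\pi,t}>0$ for $n\ge2$, the regularity assumed in \cite[Hypothesis 3.1]{Bas} does hold for $\Pi$.
\end{rem}

\section{Complements on the Poisson representation}\label{compl}

The results of this section are known, and its methods are classical. We use only the Mecke, marking and mapping formulas for Poisson measures \cite{LP}.

\subsection{Absolute continuity and partition function}

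Fix $0<\alpha<1$. Let $\xi_1>\xi_2>\cdots$ be the atoms of a Poisson measure on $]0,\infty[$ with intensity $\alpha r^{-1-\alpha}dr$, so that the $\xi_j^{-\alpha}$ are the arrival times of a Poisson process with rate $1$. Put $T=\sum_j\xi_j$, $V=(\xi_j/T)_{j\ge1}$ and, for real $\theta$,
$$m_\theta(f)=\EE\big(T^{-\theta}f(V)\big).$$
For $s\in\cS\setminus\{\one\}$, let $s^{(i)}$ be obtained by deleting $s_i$ and dividing the other terms by $1-s_i$. Thus $s=s_i\star s^{(i)}$. The next lemma is the size-biased sampling argument of Perman, Pitman and Yor \cite{PPY}.

\begin{lemma}\label{mecke}
For every real $\theta$ and every measurable $g\ge0$,
\begin{equation}\label{palm}
\int\sum_is_i\,g(s_i,s^{(i)})\,m_\theta(ds)=\alpha\int_0^1x^{-\alpha}(1-x)^{\theta+\alpha-1}\,m_{\theta+\alpha}\big(g(x,\cdot)\big)\,dx.
\end{equation}
For $\theta>-\alpha$, the measure $m_\theta$ is finite and proportional to $PD(\alpha,\theta)$.
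\end{lemma}

\noindent Proof. Mecke's formula states that $\EE\sum_ih(\xi_i,\xi\setminus\{\xi_i\})=\int_0^\infty\EE h(r,\xi)\,\alpha r^{-1-\alpha}dr$ for $h\ge0$. The left side of (\ref{palm}) is therefore
$$\EE\int_0^\infty\alpha r^{-\alpha}(T+r)^{-\theta-1}\,g\Big(\frac r{T+r},V\Big)\,dr,$$
and the substitution $r=Tx/(1-x)$ gives the right side.

Since $T\ge\xi_1$, the measure $m_\theta$ is finite for $\theta\ge0$. Taking $g=1$ extends this to $\theta>-\alpha$. Then (\ref{palm}) says that, under the normalized $m_\theta$, a size-biased pick has law $\beta(1-\alpha,\theta+\alpha)$, while the rescaled remainder is independent and has law proportional to $m_{\theta+\alpha}$. By iteration, the successive picks are distributed as the $W_i$ of Definition \ref{PD}. They have sum $1$, so they exhaust the sequence. $\Box$

\medskip

We now recover Theorem 4.6 and Propositions 4.1 and 4.3 of \cite{Bas}.

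\begin{prop}
Let $0<t<1$ and $L(s)=\lim_{j\to\infty}js_j^t$. Then
$$\nu_t(ds)=\frac1{t\,L(s)}\,PD(t,0)(ds).$$
If $\pi\in\cP_n^*$ has blocks of sizes $n_1,\ldots,n_k$, then
$$q_{\pi,t}=\frac1t\,\rho_{PD(t,-t)}(\pi)=\frac{(k-2)!\;t^{k-2}}{[1-t]_{n-1}}\prod_{j=1}^k[1-t]_{n_j-1}.$$
\end{prop}

\noindent Proof. Take $\alpha=t$. As $m_0=PD(t,0)$, formula (\ref{palm}) with $\theta=-t$ and $g(x,s)=f(x\star s)$ reads $m_{-t}=PD(t,-t)$. The law of large numbers gives $j\xi_j^t\to1$, so $L(V)=T^{-t}$ almost surely. This proves the first claim.

Let $\pi'$ be $\pi$ without its first block. Summing over the colour of that block, we have $\rho_s(\pi)=\sum_is_i^{n_1}(1-s_i)^{n-n_1}\rho_{s^{(i)}}(\pi')$. So, by (\ref{palm}), for $\theta\ge-t$,
$$\rho_{m_\theta}(\pi)=t\,\frac{\Gamma(n_1-t)\,\Gamma(n-n_1+\theta+t)}{\Gamma(n+\theta)}\,\rho_{m_{\theta+t}}(\pi').$$
Remove the $k$ blocks in turn in this way, starting from $\theta=-t$; at the last step $\pi'$ is empty and $\rho_s(\pi')=1$. The product telescopes to
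$$\rho_{m_{-t}}(\pi)=A_k\,\frac{\prod_j\Gamma(n_j-t)}{\Gamma(n-t)},\qquad A_k=t^k\,\Gamma((k-1)t)\,m_{(k-1)t}(\cS).$$
Finally, (\ref{palm}) with $g=1$ gives $A_2=t/\Gamma(1-t)$ and $A_{k+1}=(k-1)tA_k/\Gamma(1-t)$ for $k\ge2$. Hence $A_k=(k-2)!\,(t/\Gamma(1-t))^{k-1}$, and the second claim follows. $\Box$

\subsection{Transition laws of the cascades}

Ruelle's cascade with parameters $0<x_1<\cdots<x_p<1$ is a family of weights indexed by $\NN^p$, built recursively. For $p=1$, it is the sequence $(\xi_i)$ with $\alpha=x_1$. For $p\ge2$, take this same sequence and independent cascades with parameters $x_2,\ldots,x_p$, and multiply the weights of the $i$-th one by $\xi_i$. Let $C$ be the total weight. The masses of level $k$ are obtained by dividing the weights by $C$ and summing over the last $p-k$ indices.

The case $x_0=0$ of the next statement shows that the ranked masses of the successive levels have the transition laws used in Section \ref{prel}, at times $x_1,\ldots,x_p$ (compare \cite{BP,Pit}). The proof rests on the invariance property of marked Poisson measures familiar from \cite{Rue,BS}.

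\begin{prop}
Let $0\le x_0<x_1$. Then $C<\infty$ almost surely and $\EE(C^{x_0})<\infty$. Under the probability with density $C^{x_0}/\EE(C^{x_0})$, the ranked masses of level $1$ have law $PD(x_1,-x_0)$. Moreover, for $k\ge2$, given the masses of the previous levels, those of level $k-1$ are split by independent sequences with law $PD(x_k,-x_{k-1})$.
\end{prop}

\noindent Proof. We use induction on $p$, the case $p=1$ being Lemma \ref{mecke}. For $p\ge2$, let $C_i$ be the total weight of the $i$-th subcascade, and let $N_i$ be this subcascade divided by $C_i$. By induction, $\kappa=\EE(C_1^{x_1})$ is finite. Let $Q$ be the law of $N_1$ under the density $C_1^{x_1}/\kappa$. For $h\ge0$, a linear change of variable gives
$$\int_0^\infty\EE\big(h(rC_1,N_1)\big)\,x_1r^{-1-x_1}dr=\int_0^\infty\EE\big(C_1^{x_1}h(r,N_1)\big)\,x_1r^{-1-x_1}dr.$$
So the pairs $(\xi_iC_i,N_i)$ are the atoms of a Poisson measure with intensity $\kappa x_1r^{-1-x_1}dr\otimes Q$. After ranking, their first coordinates are distributed as $(\kappa^{1/x_1}\xi_i)_{i\ge1}$, and their second coordinates form an independent i.i.d. sequence with law $Q$. As $C=\sum_i\xi_iC_i$, the density $C^{x_0}/\EE(C^{x_0})$ affects only the first coordinates. Lemma \ref{mecke} then gives the finiteness claims and the law of level $1$. The induction hypothesis, which describes $Q$, gives the further levels. $\Box$

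\end{document}
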